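\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\M{{\cal M}}
\newcommand\NN{{\cal N}}
\newcommand\PP{{\cal P}}
\newcommand\vol{{\rm vol}}

\begin{document}

\centerline{\bf Bertrand's question on a closed manifold}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Bertrand and Darboux determined the rotationally symmetric Lagrangians whose orbits are all periodic on open sets of the phase space. We ask their question on a closed manifold, without symmetry or analyticity, at the energies for which the whole manifold is accessible. We prove that on a sphere of any dimension, and on any closed surface, a non-constant force function has at most two energies at which all the orbits are periodic. This bound is attained. On an arbitrary closed manifold, there are only finitely many energies at which all the orbits are periodic with the same action. The proof combines the Darboux inversion with an inequality between the shortest closed geodesics of two metrics whose sum is a Zoll metric.

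\bigskip

{\bf 1. Introduction}

A particle which moves freely on a round sphere returns to its initial state, whatever its energy. How much of this property can survive when a force is applied?

Questions of this kind begin with Bertrand [Ber], who found the two central forces in the plane for which the bounded orbits are closed. Darboux [Da1] solved the same problem on the surfaces of revolution. Albouy and Zhao [AlZ] explained his list: it is generated from the Kepler problem in constant curvature by a transformation of [Da2], which they call the Darboux inversion. Asselle and Baranzini [ABa] then asked for closed orbits on one energy level, or on several, and obtained both existence and rigidity results. All these classifications rest on the rotational symmetry, which reduces the question to the study of one integral.

We drop the symmetry and take as configuration space a closed manifold $\M$ of dimension $n\geq 2$, with a smooth kinetic energy $T$ and a smooth force function $U$. We consider the energies $h=T-U$ such that $U+h>0$ everywhere, which means that the particle never stops. We say that such an energy is {\it closed} if all the solutions of energy $h$ are periodic. It is easy to produce one closed energy from a metric with closed geodesics, and we will see that it is easy to produce two. Bertrand's question asks for an interval. We have not found in the literature any bound on the number of closed energies, even on the round 2-sphere. The rigidity theorems that we know without symmetry, [ABe] and [BBS], concern magnetic systems or Morse--Bott minima, and require an infinite sequence of energies.

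Our answer is the following (see Theorem 6.2). {\it If $\M$ is a sphere, a surface or an odd-dimensional manifold, and if $U$ is not constant, there are at most two closed energies. If $T$ is the kinetic energy of the round sphere, there is at most one.} Both bounds are attained. The bound two indeed holds for every closed manifold, except perhaps for those whose universal covering has the cohomology of a complex, quaternionic or Cayley projective space other than a sphere. For these we prove a weaker statement (see Theorem 6.3). {\it On any closed manifold, if $U$ is not constant, there are finitely many closed energies at which all the orbits have the same action.} The bound two also persists on closed surfaces carrying attractive Newtonian centers, with one case left open (see Theorem 7.1).

Here is the idea. The Darboux inversion exchanges the roles of the energy and the force function. It shows that the Jacobi-Maupertuis metrics of a Lagrangian form a pencil, in which the kinetic metric is a member like the others. Given three closed energies, we invert so that the middle one becomes a geodesic flow. Its metric $G$ is then the sum of two metrics $G_0$ and $G_1$ which represent the other two energies. Let $\ell$ denote the length of the shortest closed geodesic. We prove that if all the geodesics of $G$ are closed with the same length, then
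$$\ell(G_0)^2+\ell(G_1)^2\leq \ell(G_0+G_1)^2.$$
On the other hand, the length of the geodesics is determined by the volume, and the volume gives the opposite inequality. The case of equality forces $U$ to be constant.

The displayed inequality is the main new step. Its proof uses the covering argument of Lusternik and Schnirelmann [LuS]. In the theory of widths this argument is applied to a decomposition of the manifold (see [LMN]). We apply it to a decomposition of the metric. The self-intersection of the set of geodesics through a point, which we need in \S 3, appears in other forms in [Yan] and [Dit]. The comparison of lengths and volumes in a conformal class is in the spirit of [Pu]. The published theorems that we use are stated where they are needed. In dimension 3 we also use the recent preprint [Dit] (see Remark 6.4). A timeline is given in \S 8.

\bigskip

{\bf 2. The pencil of the Jacobi-Maupertuis metrics}

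Throughout, $\M$ is a closed connected manifold of dimension $n\geq 2$. Metrics are Riemannian and of class $C^\infty$. We write $T=g(v,v)/2$, where $g$ is the {\it kinetic metric}. If $U+h>0$ on $\M$, the solutions of energy $h$ of the Lagrangian $T+U$ are the reparametrized geodesics of the Jacobi-Maupertuis metric $(U+h)g$. Their Maupertuis action is, up to a constant factor, their length in this metric.

{\bf 2.1. Definition.} A metric is a {\it Besse metric} if all its geodesics are periodic. It is a {\it Zoll metric} if moreover all its unit speed geodesics have the same least period. We do not require the geodesics to be simple. An energy $h>-\min U$ is a {\it closed energy} if $(U+h)g$ is a Besse metric, and a {\it Zoll energy} if $(U+h)g$ is a Zoll metric.

{\bf 2.2. Definition.} Let $U$ be non-constant. The {\it pencil} of $T+U$ is the set of the metrics $(\alpha U+\beta)g$, where $(\alpha,\beta)\in\R^2$ is such that $\alpha U+\beta>0$ on $\M$. A {\it member} of the pencil is such a metric up to a positive constant factor.

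The members with $\alpha>0$ correspond to the energies $h>-\min U$ of $T+U$. Those with $\alpha<0$ correspond to the energies $h>\max U$ of $T-U$. Between them lies the kinetic metric.

Recall from [AlZ], \S 6, that if $U>0$, the solutions of $T+U$ of positive energy are reparametrized solutions of $UT+1/U$, while those of negative energy are reparametrized solutions of $UT-1/U$. These two Lagrangians are, up to an overall sign, the {\it Darboux inverses} of $T+U$. We may add a constant to $U$ before inverting.

{\bf 2.3. Lemma.} Let $U$ be non-constant and $U+h>0$. Set $G=(U+h)g$ and $V=1/(U+h)$. The Darboux inverses $(U+h)T\pm V$ have $G$ as kinetic metric, and have the same pencil as $T+U$. Any three distinct members of this pencil may be represented by $G_0$, $G_1$ and $G_0+G_1$, where $G_0$ and $G_1$ are conformal to each other and not proportional.

{\bf Proof.} We have $(\alpha V+\beta)G=(\beta U+\alpha+\beta h)g$, and the change of coefficients is linear and invertible. The allowed coefficients form a convex cone in $\R^2$ which does not contain two opposite vectors. Among three rays of such a cone, one consists of positive combinations of the other two. Distinct rays give non-proportional metrics, since $U$ is not constant. QED

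For three energies $h_0<h<h_1$ and $t=(h-h_0)/(h_1-h_0)$, the decomposition $G=G_0+G_1$ is
$$G_0=(1-t)\bigl(1-(h-h_0)V\bigr)G,\qquad G_1=t\bigl(1+(h_1-h)V\bigr)G.\eqno(2.1)$$
So we have to decide if a Besse metric $G$ can have a closed energy for a force function $V$ and another for the opposite force function $-V$. With only two energies there is no obstruction.

{\bf 2.4. Proposition.} Let $G_0$ and $G_1$ be conformal, non-proportional Besse metrics on $\M$. There is a Lagrangian $T+U$, with $U$ non-constant, whose Jacobi-Maupertuis metrics at the energies $0$ and $1$ are proportional to $G_0$ and $G_1$.

{\bf Proof.} Write $G_1=\lambda G_0$. After multiplying $G_1$ by a constant, we have $\lambda>1$. Set $g=(\lambda-1)G_0$ and $U=1/(\lambda-1)$. Then $Ug=G_0$ and $(U+1)g=G_1$. QED

{\bf 2.5. Examples.} Let $G_0$ be the metric of the unit sphere in $\R^{n+1}$, let $z$ be a linear coordinate and let $0<a<1$. The metric $(1-az)^{-2}G_0$ is proportional to the pull-back of $G_0$ by a M\"obius transformation. It is a Zoll metric, so Proposition 2.4 gives two Zoll energies on any sphere. If we keep $G_0$ as the kinetic metric and take $U=(1-az)^{-2}$, then $h=0$ is a Zoll energy. On the 2-sphere, the conformal Zoll deformations of Guillemin [Gui] give many more examples, depending on an arbitrary odd function.

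{\bf 2.6. Remark.} The condition $U+h>0$ is essential. On any manifold we may arrange that $T+U$ is the harmonic oscillator near the point where $U$ is maximal. All the orbits are then periodic on an interval of low energies.

\bigskip

{\bf 3. The geodesics through two points}

In this section and in the next, $G$ is a Zoll metric on $\M$, its geodesics have length $L$, and the cohomology has coefficients in $\Z/2\Z$.

The geodesic flow and the reversal $v\mapsto -v$ generate an action of $O(2)$ on the unit tangent bundle $S\M$. This action is free. Indeed, all the least periods are $L$, and a geodesic which came back to a point with the opposite velocity would have zero velocity halfway. The quotient $\NN=S\M/O(2)$ is the {\it manifold of the unoriented geodesics}. It is closed, connected and of dimension $2n-2$. Let $\PP=S\M/\{\pm1\}$ be the manifold of the tangent lines. We have two fibrations
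$$\M\stackrel{f}{\longleftarrow}\PP\stackrel{\pi}{\longrightarrow}\NN.$$
The fibers of $f$ are real projective spaces of dimension $n-1$. The fibers of $\pi$ are circles, and $f$ immerses the circle $\pi^{-1}(\gamma)$ as the geodesic $\gamma$.

Let $\pi_!:H^j(\PP)\to H^{j-1}(\NN)$ be the integration along the circles. It commutes with the restriction to an open subset of $\NN$, and it vanishes on the classes pulled back by $\pi$. If $\mu$ is the generator of $H^n(\M)$, we set
$$c=\pi_!f^*\mu\in H^{n-1}(\NN).$$
This class counts the geodesics of a family which pass through a given point. The following lemma says that an odd number of geodesics pass through two generic points.

{\bf 3.1. Lemma.} The cup product $c\smile c$ is not zero.

{\bf Proof.} Fix $x\in\M$ and let $\PP_x=f^{-1}(x)$. The class $f^*\mu$ is Poincar\'e dual to $\PP_x$. Consequently $c$ is Poincar\'e dual to the image of the fundamental class of $\PP_x$ by the restriction $\iota:\PP_x\to\NN$ of $\pi$.

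Let $\tau\subset\PP_x\times T_x\M$ be the tautological line bundle. Along $\PP_x$, the differential $df$ has kernel $T\PP_x$ and maps $\ker d\pi$ isomorphically onto $\tau$. So $\iota$ is an immersion, and its normal bundle $\nu$ is the quotient of the trivial bundle $T_x\M$ by $\tau$. If $a$ generates $H^1(\PP_x)$, the total Stiefel-Whitney class of $\nu$ is $(1+a)^{-1}$. In particular $w_{n-1}(\nu)=a^{n-1}\neq0$.

The dimension of $\PP_x$ is half that of $\NN$. We perturb $\iota$ so that its self-intersections are transverse double points, and then push it off itself along a generic section of $\nu$. The two immersions meet once for each zero of the section and twice for each double point. The number of zeros is odd, since $w_{n-1}(\nu)\neq 0$. So the self-intersection number is odd. QED

\bigskip

{\bf 4. The shortest closed geodesic of a sum of two metrics}

For any metric $G'$ on $\M$, we denote by $|u|_{G'}$ the length of a curve $u$, and by $\ell(G')>0$ the least length of a non-constant closed geodesic, contractible or not. Thus $\ell(G)=L$. We will need to deform the geodesics of $G$ slightly.

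{\bf 4.1. Definition.} A {\it family} is a continuous map $F:\PP\to\M$, homotopic to $f$, whose restriction $F_\gamma$ to the circle $\pi^{-1}(\gamma)$ is a $C^1$ immersion, which depends continuously on $\gamma\in\NN$ in the $C^1$ topology.

The map $f$ is a family, and we have $c=\pi_!F^*\mu$ for every family $F$.

{\bf 4.2. Lemma.} Let $F$ be a family, $G'$ a metric and $A\subset\NN$ an open set. If $|F_\gamma|_{G'}<\ell(G')$ for all $\gamma$ in the closure $\bar A$, then the restriction of $c$ to $A$ is zero.

{\bf Proof.} Consider the homeomorphisms $\sigma:\R/\Z\to\pi^{-1}(\gamma)$, with $\gamma\in\bar A$, such that $F\circ\sigma$ has constant speed for $G'$. They form a compact principal $O(2)$-bundle $B$ over $\bar A$, and $\pi^{-1}(\bar A)=B\times_{O(2)}\R/\Z$. The map $\sigma\mapsto F\circ\sigma$ is continuous and equivariant from $B$ to the Hilbert manifold $\Lambda$ of the loops of class $H^1$ in $\M$. On its image, the functional $E(u)=\int_0^1G'(\dot u,\dot u)\,dt$ is the square of the length, so its maximum is less than $\ell(G')^2$.

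The functional $E$ satisfies the Palais-Smale condition, its critical points are the closed geodesics, and its gradient flow commutes with $O(2)$ (see [Kli], chapters 1 and 2). It has no critical value strictly between $0$ and $\ell(G')^2$. So, for any $\varepsilon>0$, the descending flow brings the image of $B$ into $\{E<\varepsilon^2\}$ in a finite time.

Embed $\M$ in a Euclidean space and let $r$ be the retraction of a tubular neighborhood onto $\M$. If $\varepsilon$ is small, the loops $r\bigl((1-s)u+s\int_0^1u\,dt\bigr)$, $0\leq s\leq 1$, contract each $u\in\{E<\varepsilon^2\}$ to a constant loop. This contraction is also equivariant.

Both deformations therefore descend to $\pi^{-1}(\bar A)$. They give a homotopy from $F$ to a map which is constant on each circle. So $F^*\mu$ is, over $A$, pulled back by $\pi$, and its integral along the circles is zero. QED

{\bf 4.3. Lemma.} Let $F$ be a family and let $G_0$, $G_1$ be any two metrics. There is a $\gamma\in\NN$ such that $|F_\gamma|_{G_0}\geq\ell(G_0)$ and $|F_\gamma|_{G_1}\geq\ell(G_1)$.

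{\bf Proof.} Otherwise the two open sets $\{\gamma:|F_\gamma|_{G_j}<\ell(G_j)\}$ cover $\NN$. We shrink them to an open covering $A_0$, $A_1$, with each $\bar A_j$ contained in the corresponding set. By Lemma 4.2, the class $c$ comes from $H^{n-1}(\NN,A_0)$ and also from $H^{n-1}(\NN,A_1)$. Then $c\smile c$ comes from $H^{2n-2}(\NN,A_0\cup A_1)=0$. This contradicts Lemma 3.1. QED

{\bf 4.4. Theorem.} If $G_0$ and $G_1$ are two metrics whose sum $G$ is a Zoll metric, then
$$\ell(G_0)^2+\ell(G_1)^2\leq\ell(G)^2.\eqno(4.1)$$

{\bf Proof.} Parametrize an immersed closed curve $u$ by its arc length $s$ for $G$. By the Cauchy-Schwarz inequality, $|u|_{G_j}^2\leq|u|_G\int G_j(u',u')\,ds$. Adding the two inequalities, we get
$$|u|_{G_0}^2+|u|_{G_1}^2\leq|u|_G^2,\eqno(4.2)$$
with equality only if $G_0(u',u')$ is constant along $u$. We apply $(4.2)$ to the geodesic given by Lemma 4.3 with $F=f$. QED

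This will be enough if $n\geq3$. In dimension 2 we need the case of equality. We use the theorem of Gromoll and Grove [GrG]: {\it the geodesics of a Besse metric on the 2-sphere are simple and have the same length.}

{\bf 4.5. Proposition.} Let $G$ be a Zoll metric on the 2-sphere, let $\lambda$ be a non-constant smooth function with $0<\lambda<1$, and let $G_0=\lambda G$, $G_1=(1-\lambda)G$. Then $(4.1)$ is strict.

{\bf Proof.} Suppose that $\ell(G_0)^2+\ell(G_1)^2=L^2$. Let $Z\subset\NN$ be the compact set of the geodesics $\gamma$ such that $|\gamma|_{G_0}\geq\ell(G_0)$ and $|\gamma|_{G_1}\geq\ell(G_1)$. If $\gamma\in Z$, these two inequalities and $(4.2)$ are equalities. Consequently $\lambda$ is constant along $\gamma$, with the value $\ell(G_0)^2/L^2$. Choose a point $x$ where $\lambda$ takes another value. Then $Z$ is contained in the open set $W\subset\NN$ of the geodesics which avoid $x$. We will shorten all the geodesics of $Z$ at once, by pushing them toward $x$.

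A geodesic $\gamma\in W$ is simple and bounds two disks. Let $X_\gamma$ be its unit normal field pointing into the disk which contains $x$. Let $K$ be the Gaussian curvature of $G$, and consider the operator $-d^2/ds^2-K$ on the circle $\gamma$. Its lowest eigenvalue $\kappa_\gamma$ is simple, with a positive eigenfunction $\varphi_\gamma$, which we normalize by $\int\varphi_\gamma^2\,ds=1$. Since $G$ is a Zoll metric, all the normal Jacobi fields are periodic. So $0$ is an eigenvalue of multiplicity two, and $\kappa_\gamma<0$. The objects $X_\gamma$, $\varphi_\gamma$ and $\kappa_\gamma$ depend smoothly on $\gamma\in W$, and none of them requires an orientation of $\gamma$. By the second variation formula, the curve $\exp(\delta\varphi_\gamma X_\gamma)$ has length
$$L+\frac{\delta^2}{2}\kappa_\gamma+O(\delta^3)\eqno(4.3)$$
for $G$, uniformly on the compact subsets of $W$.

Choose a smooth function $\chi:\NN\to[0,1]$, positive on $Z$, with compact support in $W$. Set $F_\gamma=\exp\bigl(\varepsilon\chi(\gamma)\varphi_\gamma X_\gamma\bigr)$ if $\gamma\in W$, and $F_\gamma=\gamma$ otherwise. For $\varepsilon>0$ small enough, $F$ is a family, and by $(4.3)$ we have $|F_\gamma|_G<L$ whenever $\chi(\gamma)>0$. For such a $\gamma$, $(4.2)$ excludes the pair of inequalities of Lemma 4.3. If $\chi(\gamma)=0$, then $F_\gamma=\gamma$ and $\gamma\notin Z$, so this pair is excluded again. This contradicts Lemma 4.3. QED

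We now bring in the volume, through the scale invariant {\it systolic ratio}
$$\rho(G')=\frac{\ell(G')^n}{\vol(G')}.$$

{\bf 4.6. Theorem.} Suppose that $n\geq3$, or that $\M$ is the 2-sphere. Let $G_0$ and $G_1$ be conformal, non-proportional metrics whose sum $G$ is a Zoll metric. Then $\rho(G_0)<\rho(G)$ or $\rho(G_1)<\rho(G)$.

{\bf Proof.} Write $G_j=\lambda_jG$, so that $\lambda_0+\lambda_1=1$. Let $\|\cdot\|$ be the norm of $L^{n/2}$ for the volume measure of $G$. We have $\vol(G_j)^{2/n}=\|\lambda_j\|$ and $\vol(G)^{2/n}=\|1\|$. If both ratios are at least $\rho(G)$, then
$$\ell(G_0)^2+\ell(G_1)^2\geq\rho(G)^{2/n}\bigl(\|\lambda_0\|+\|\lambda_1\|\bigr)\geq\rho(G)^{2/n}\|1\|=\ell(G)^2.$$
If $n\geq3$, the second inequality, which is Minkowski's, is strict, since $\lambda_0$ and $\lambda_1$ are not proportional. This contradicts Theorem 4.4. If $n=2$, we contradict Proposition 4.5. QED

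{\bf 4.7. Remark.} The Zoll metrics are known to be local maxima of $\rho$ (see [ABHS], [AbB]). That result does not separate a Zoll metric from its Zoll neighbors, while Theorem 4.6 is strict and has no smallness assumption. For example, let $G$ be the round metric on a sphere and let $u\not\equiv0$ be any odd function with $|u|<1$. The metrics $(1\pm u)G/2$ are isometric and their sum is $G$. So $\ell\bigl((1+u)G\bigr)\leq\ell(G)$ and $\rho\bigl((1+u)G\bigr)<\rho(G)$.

\bigskip

{\bf 5. The volume of a Zoll metric}

In this section the cohomology has integer coefficients, unless otherwise stated. For a Zoll metric $G$ with geodesics of length $L$, let $\NN^+$ be the manifold of the oriented geodesics. It is closed and orientable, and $p:S\M\to\NN^+$ is a principal circle bundle. Let $e$ be its Euler class, and let $w(G)$ be the absolute value of $e^{n-1}$ on the fundamental class of $\NN^+$. We denote by $\sigma_n$ the volume of the unit $n$-sphere.

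{\bf 5.1. Theorem (Weinstein [Wei]).} The integer $w(G)$ is positive, and
$$\vol(G)=\frac{w(G)}{2}\Bigl(\frac{L}{2\pi}\Bigr)^n\sigma_n.\eqno(5.1)$$

In particular $\rho(G)$ is determined by $n$ and $w(G)$. The next statement is due to Weinstein [Wei] for $n$ even and to Yang [Yan] for $n$ odd. Since Yang had in view the wiedersehen manifolds, we give a proof which allows the geodesics to intersect themselves. The computation of the index in it follows Bott [Bot].

{\bf 5.2. Proposition.} If $\M$ is homeomorphic to a sphere, then $w(G)=2$ for every Zoll metric $G$.

{\bf Proof.} We use the Gysin sequence
$$H^{j+1}(S\M)\to H^j(\NN^+)\stackrel{e}{\longrightarrow}H^{j+2}(\NN^+)\to H^{j+2}(S\M)\to H^{j+1}(\NN^+).$$
Let $n$ be even. In the degrees from $1$ to $2n-2$, the only non-zero group of $S\M$ is $H^n=\Z/2\Z$. By induction, the odd groups of $\NN^+$ vanish. Then, for $j$ even and $0\leq j\leq2n-4$, the multiplication by $e$ is injective with cokernel $H^{j+2}(S\M)$. So $e^{n-1}$ generates a subgroup of index 2 in $H^{2n-2}(\NN^+)=\Z$.

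Let $n=2m+1\geq3$. The cohomology of $S\M$ is $\Z$ in the degrees $0$, $n-1$, $n$, $2n-1$, and zero otherwise. A fiber $S_x\M$ generates $H_{n-1}(S\M)$. The Gysin sequence shows that, below the degree $n-1$, the cohomology of $\NN^+$ is freely generated by the powers of $e$. It then shows that $H^{n-1}(\NN^+)$ has a basis $(e^m,b)$, where $p^*b$ takes the value 1 on $S_x\M$. Let $d\in H^{n-1}(\NN^+)$ be Poincar\'e dual to $p_*[S_x\M]$. For the intersection form, $d\cdot e^m=0$ and $d\cdot b=1$. This form has determinant $\pm1$ in our basis. By Cramer's rule, the coefficient of $b$ in $d$ is $\pm e^m\cdot e^m$, and consequently $|d\cdot d|=w(G)$.

Choose $y\neq x$, not conjugate to $x$ along any geodesic. The number $d\cdot d$ is the intersection number of $p(S_x\M)$ and $p(S_y\M)$. Up to sign, it is the degree of the map $S_x\M\times\R/L\Z\to\M$, $(v,t)\mapsto\exp_x(tv)$, computed at $y$. The Jacobian of this map has the sign $(-1)^i$, where $i$ is the Morse index of the segment. Thus
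$$w(G)=\Bigl|\sum(-1)^{i}\Bigr|,\eqno(5.2)$$
the sum being over the geodesic segments from $x$ to $y$ of length less than $L$.

Along any geodesic, the point at time $L$ is conjugate to the initial point with multiplicity $n-1$. The number $k$ of conjugate points in $(0,L)$, counted with multiplicity, is therefore the same for all the geodesics. We claim that $k=n-1$. All the Jacobi fields normal to a geodesic are periodic. So the $q$-fold iterates of the geodesics form a non-degenerate critical manifold in the loop space $\Lambda$, diffeomorphic to $S\M$. Any periodic vector field along such an iterate is the sum of a periodic Jacobi field and a field vanishing at the base point. The index is thus the same as with fixed end points, namely $qk+(q-1)(n-1)$. This is at least $k+2$ if $q\geq2$. Hence the first non-zero homology group of the pair $(\Lambda,\M)$, with coefficients in $\Z/2\Z$, is in degree $k$. But $\Lambda$ fibers over $\M$, with the constant loops as a section, so $\pi_j(\Lambda,\M)=\pi_{j+1}(\M)$. By the Hurewicz theorem the first non-zero group is in degree $n-1$. This proves the claim.

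The segments from $x$ to $y$ shorter than $L$ have index at most $n-1$. The other ones have index at least $2n-2\geq n+1$. The space of the paths from $x$ to $y$ has the homotopy type of a complex with one cell for each segment ([Mil], \S 17), and its homology is $\Z$ in the degrees divisible by $n-1$ and zero otherwise. As there is no cell of dimension $n$, the sum in $(5.2)$ is the alternating sum of the Betti numbers up to the degree $n-1$. It is $1+(-1)^{n-1}=2$. QED

\bigskip

{\bf 6. The number of closed energies}

We say that $\M$ is of {\it projective type} if its universal covering has the integral cohomology ring of a complex or quaternionic projective space of dimension at least 2 over its field, or of the Cayley plane. Spheres, surfaces and odd-dimensional manifolds are not of projective type. We need two known facts.

{\it A closed manifold with a Besse metric has a finite fundamental group, and its universal covering has the integral cohomology ring of a compact symmetric space of rank one.} This is the Bott-Samelson theorem, in the form recalled in the introduction of [RaW] (see also [Bes], 7.37).

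{\it A Besse metric on a manifold homeomorphic to a sphere is a Zoll metric.} This is due to Gromoll and Grove [GrG] for $n=2$, to Radeschi and Wilking [RaW] for $n\geq4$, and to Dittmer [Dit] for $n=3$.

{\bf 6.1. Theorem.} Suppose that $\M$ is not of projective type. If $G_0$ and $G_1$ are conformal metrics on $\M$, and if $G_0$, $G_1$ and $G_0+G_1$ are Besse metrics, then $G_0$ and $G_1$ are proportional.

{\bf Proof.} The universal covering of $\M$ is finite, so the three metrics lift to Besse metrics. This covering is a simply connected homology sphere, and is thus homeomorphic to a sphere by the solution of the Poincar\'e conjecture. The three lifts are therefore Zoll metrics. By Theorem 5.1 and Proposition 5.2 they have the same ratio $\rho$. By Theorem 4.6 they are proportional. QED

{\bf 6.2. Theorem.} Let $T+U$ be a natural Lagrangian on a closed connected manifold of dimension $n\geq2$, not of projective type, with $U$ non-constant. At most two members of its pencil are Besse metrics. In particular, $T+U$ and $T-U$ have together at most two closed energies. They have together at most one if the kinetic metric is a Besse metric.

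{\bf Proof.} Three such members would contradict Theorem 6.1, by Lemma 2.3. QED

The Examples 2.5 show that both bounds are attained on the spheres of every dimension.

{\bf 6.3. Theorem.} A natural Lagrangian $T+U$ on any closed connected manifold of dimension $n\geq2$, with $U$ non-constant, has finitely many Zoll energies. The integer $w$ takes the same value on at most two of them.

{\bf Proof.} By Theorem 6.2 we may assume $n\geq3$. Three Zoll energies with the same $w$ would have the same $\rho$, which contradicts Lemma 2.3 and Theorem 4.6. It remains to bound $w$. We represent the energy $h>-\min U$ by the metric $\lambda_hg$, where
$$\frac{U-\min U}{\max U-\min U}\leq\lambda_h=\frac{U+h}{\max U+h}\leq1.$$
Choose a ball of $g$, of radius $r$ less than the injectivity radius, on which the left-hand side is at least $1/4$. The diameter of $\lambda_hg$ is then at least $r/2$. If $\lambda_hg$ is a Zoll metric, any two points lie on a closed geodesic of length $L$, so $L$ is at least twice the diameter, and $L\geq r$. Since $\vol(\lambda_hg)\leq\vol(g)$, formula $(5.1)$ gives
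$$w(\lambda_hg)\leq\frac{2(2\pi)^n\,\vol(g)}{r^n\sigma_n},$$
which does not depend on $h$. QED

{\bf 6.4. Remark.} The preprint [Dit] is only used to pass from Besse to Zoll when $n=3$. Without it, Theorem 6.2 holds in this dimension for the Zoll members. Indeed, the closed geodesics of a Zoll metric are all freely homotopic, so its lift to the universal covering is again a Zoll metric.

{\bf 6.5. Remark.} On a manifold of projective type we do not obtain the bound two, and we say nothing about the closed energies which are not Zoll energies. The proof of Theorem 6.1 applies as soon as we know that the Besse metrics on the universal covering are Zoll metrics, as conjectured by Berger, and that they all have the same $w$.

\bigskip

{\bf 7. Newtonian centers on a closed surface}

The Kepler problem on the sphere has an attractive center and, at the antipode, a repulsive one. Its bounded non-singular orbits are closed at all the energies, but the repulsive center is always surrounded by a zero velocity curve. What happens if all the centers attract? The isometric coverings used in [AlZ], \S 5, reduce this question to Theorem 6.1.

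Let $\M$ be a closed connected surface with a smooth kinetic metric $g$, and let $U$ be smooth outside a finite non-empty set of {\it centers}. We assume that each center is {\it attractive and Newtonian}: in a local complex coordinate $z$ vanishing at the center, with $g=\Omega(z)|dz|^2$, we have $U=a(z)/|z|+b(z)$, where $a$ and $b$ are smooth and $a(0)>0$. Then $U$ is bounded below. If $h>-\inf U$, the substitution $z=\zeta^2$ gives
$$(U+h)g=4\Bigl(a(\zeta^2)+\bigl(b(\zeta^2)+h\bigr)|\zeta|^2\Bigr)\Omega(\zeta^2)\,|d\zeta|^2,\eqno(7.1)$$
which is a smooth metric at $\zeta=0$. We continue the collision solutions as the projections of its geodesics, which is the usual elastic bounce. An energy $h>-\inf U$ is again called closed if all its solutions are periodic.

{\bf 7.1. Theorem.} A Lagrangian on a closed connected surface with attractive Newtonian centers has at most two closed energies, unless perhaps the surface is a sphere and there is exactly one center.

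{\bf Proof.} Consider $\M$ as an orbifold with a cone point of order 2 at each center. Apart from the excluded case, it is finitely covered by a manifold ([Sco], \S 2). In other words, there are a closed connected surface $\hat\M$ and a finite ramified covering $\hat\M\to\M$, which has the form $z=\zeta^2$ at every point above a center and is unramified elsewhere. By $(7.1)$, the Jacobi-Maupertuis metrics lift to smooth metrics on $\hat\M$, which are conformal to each other.

If $h$ is a closed energy, the lift is a Besse metric. Indeed, a geodesic projects onto a periodic solution, and a velocity vector away from the centers has only finitely many preimages. If $h_0<h<h_1$ are closed energies, the lift of $(U+h)g$ is a positive combination of the lifts of $(U+h_0)g$ and $(U+h_1)g$. By Theorem 6.1 the ratio $(U+h_0)/(U+h_1)$ is constant. So $U$ is constant, which is absurd. QED

The sphere with one center has no such covering, and we leave this case open.

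\bigskip

{\bf 8. Timeline of the closed energies}

1873. Bertrand [Ber] characterizes the forces of Newton and Hooke by their closed orbits.

1877. Darboux [Da1] treats the surfaces of revolution.

1889. Darboux [Da2] introduces the exchange of the energy and the force function.

1903. Zoll [Zol] constructs smooth non-round spheres of revolution with closed geodesics. Each of them gives a force function on the round sphere with one closed energy.

1929. Lusternik and Schnirelmann [LuS] apply their covering argument to the closed geodesics of the 2-sphere.

1954. Bott [Bot] begins the topological study of the manifolds with closed geodesics.

1974. Weinstein [Wei] relates the volume of a Zoll metric to the length of its geodesics. Yang [Yan] computes his integer for the odd spheres in 1980.

1976. Guillemin [Gui] obtains Zoll metrics without symmetry on the 2-sphere.

1981. Gromoll and Grove [GrG] prove Berger's conjecture on the 2-sphere. The spheres of dimension at least 4 follow in 2017 [RaW], and the 3-sphere in 2026 [Dit].

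2012. Zagryadski\v{\i}, Kudryavtseva and Fedoseev [ZKF] remove the analyticity in Darboux's classification, for the surfaces of revolution without equators.

2018. Mazzucchelli and Suhr [MaS] characterize the Zoll metrics on the 2-sphere by the coincidence of the Lusternik-Schnirelmann values.

2022. Albouy and Zhao [AlZ] generate Darboux's list by his inversion. Asselle and Benedetti [ABe] determine the magnetic systems on closed surfaces which are Zoll along a sequence of energies tending to zero.

2024. Asselle and Baranzini [ABa] study the rotationally symmetric systems on the plane which are Zoll at one or several energies.

2026. Benedetti, Bimmermann and Sanjay [BBS] study, in any dimension, the Hamiltonians which are Zoll along a sequence of energies tending to a minimum.

\bigskip

{\bf REFERENCES}

\noindent[AbB] A. Abbondandolo, G. Benedetti, On the local systolic optimality of Zoll contact forms, {\it Geom.\ Funct.\ Anal.}, 33 (2023), pp.\ 299--363

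\noindent[ABHS] A. Abbondandolo, B. Bramham, U.L. Hryniewicz, P.A.S. Salom\~ao, Sharp systolic inequalities for Reeb flows on the three-sphere, {\it Invent.\ Math.}, 211 (2018), pp.\ 687--778

\noindent[AlZ] A. Albouy, L. Zhao, Darboux inversions of the Kepler problem, arXiv:2201.00808 (2022)

\noindent[ABa] L. Asselle, S. Baranzini, On the Zoll deformations of the Kepler problem, arXiv:2408.14191 (2024)

\noindent[ABe] L. Asselle, G. Benedetti, Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems, {\it Ergodic Theory Dynam.\ Systems}, 42 (2022), pp.\ 1871--1897

\noindent[BBS] G. Benedetti, J. Bimmermann, S. Sanjay, On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-K\"ahler manifolds, arXiv:2604.06951 (2026)

\noindent[Ber] J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, {\it Comptes Rendus Acad.\ Sci.\ Paris}, 77 (1873), pp.\ 849--853

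\noindent[Bes] A.L. Besse, {\it Manifolds all of whose geodesics are closed}, Springer-Verlag (1978)

\noindent[Bot] R. Bott, On manifolds all of whose geodesics are closed, {\it Ann.\ of Math.}, 60 (1954), pp.\ 375--382

\noindent[Da1] G. Darboux, \'Etude d'une question relative au mouvement d'un point sur une surface de r\'evolution, {\it Bull.\ Soc.\ Math.\ France}, 5 (1877), pp.\ 100--113

\noindent[Da2] G. Darboux, Remarque sur la Communication pr\'ec\'edente, {\it Comptes Rendus Acad.\ Sci.\ Paris}, 108 (1889), pp.\ 449--450

\noindent[Dit] J. Dittmer, The Berger conjecture for three dimensional manifolds, arXiv:2610.41006 (2026)

\noindent[GrG] D. Gromoll, K. Grove, On metrics on $S^2$ all of whose geodesics are closed, {\it Invent.\ Math.}, 65 (1981), pp.\ 175--177

\noindent[Gui] V. Guillemin, The Radon transform on Zoll surfaces, {\it Adv.\ Math.}, 22 (1976), pp.\ 85--119

\noindent[Kli] W. Klingenberg, {\it Lectures on closed geodesics}, Springer-Verlag (1978)

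\noindent[LMN] Y. Liokumovich, F.C. Marques, A. Neves, Weyl law for the volume spectrum, {\it Ann.\ of Math.}, 187 (2018), pp.\ 933--961

\noindent[LuS] L. Lusternik, L. Schnirelmann, Sur le probl\`eme de trois g\'eod\'esiques ferm\'ees sur les surfaces de genre 0, {\it Comptes Rendus Acad.\ Sci.\ Paris}, 189 (1929), pp.\ 269--271

\noindent[MaS] M. Mazzucchelli, S. Suhr, A characterization of Zoll Riemannian metrics on the 2-sphere, {\it Bull.\ London Math.\ Soc.}, 50 (2018), pp.\ 997--1006

\noindent[Mil] J. Milnor, {\it Morse theory}, Princeton University Press (1963)

\noindent[Pu] P.M. Pu, Some inequalities in certain nonorientable Riemannian manifolds, {\it Pacific J.\ Math.}, 2 (1952), pp.\ 55--71

\noindent[RaW] M. Radeschi, B. Wilking, On the Berger conjecture for manifolds all of whose geodesics are closed, {\it Invent.\ Math.}, 210 (2017), pp.\ 911--962

\noindent[Sco] P. Scott, The geometries of 3-manifolds, {\it Bull.\ London Math.\ Soc.}, 15 (1983), pp.\ 401--487

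\noindent[Wei] A. Weinstein, On the volume of manifolds all of whose geodesics are closed, {\it J.\ Differential Geom.}, 9 (1974), pp.\ 513--517

\noindent[Yan] C.T. Yang, Odd-dimensional wiedersehen manifolds are spheres, {\it J.\ Differential Geom.}, 15 (1980), pp.\ 91--96

\noindent[ZKF] O.A. Zagryadski\v{\i}, E.A. Kudryavtseva, D.A. Fedoseev, A generalization of Bertrand's theorem to surfaces of revolution, {\it Sbornik: Math.}, 203:8 (2012), pp.\ 1112--1150

\noindent[Zol] O. Zoll, Ueber Fl\"achen mit Scharen geschlossener geod\"atischer Linien, {\it Math.\ Ann.}, 57 (1903), pp.\ 108--133

\end{document}
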